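\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\sinr}{\textsc{sinr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\td}{\tilde d}
\newcommand{\Pmin}{P_{\min}}
\newcommand{\Pmax}{P_{\max}}

\begin{document}

\title{Constant-Competitive Distributed Scheduling in\\ Multi-Hop Wireless Networks in the SINR Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a distributed protocol for the \sinr\ model with uniform power whose throughput is within a constant factor of optimal. A node knows the quality of its own links and an upper bound $n$ on the size of the network. Its only feedback is carrier sensing and acknowledgments. The nodes may lie in any metric space, and the path loss exponent may be any positive constant.

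If an optimal schedule delivers a batch of one-hop packets in $T$ slots, then the protocol delivers it in $O(T+\log^2 n)$ slots with high probability. For multi-hop traffic along given routes, the protocol is stable on a constant fraction of the capacity region, and a packet with $k$ hops is delivered in $O(k\log^2 n)$ slots with high probability. The previous distributed ratios for these two problems were $O(\log n)$ and $O(\log^2 n)$.

If arbitrary powers are part of the input, then the ratio is $O(\log\Gamma)$, where $\Gamma$ is the max-to-min power ratio. We prove that every protocol with the same feedback has ratio $\Omega(\log\Gamma/\log\log\Gamma)$, even for arbitrarily large $T$. Finally, if powers may be chosen from a range, then the protocol is $O(\log\Gamma)$-competitive against optimal power control.
\end{abstract}

\section{Introduction}
This paper is about the throughput that a wireless network can reach without a central scheduler. Even, Matsri and Medina~\cite{EMM} compute routes and a periodic schedule in the \sinr\ model from a complete description of the network and its demands. In an operating network no node has such a description, and packets arrive over time. Each node must decide whether to transmit on the basis of what it hears. We ask whether such decisions can achieve a constant fraction of the optimal throughput with small delays.

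The setting is as follows. Nodes lie in a metric space, and a signal decays as the $\alpha$th power of the distance. A packet is decoded if its signal is at least $\beta$ times the sum of the noise and the interference. Every packet comes with a route. The benchmark is a centralized scheduler that knows everything and has unlimited computing power. We write $\Delta$ for the max-to-min ratio of link lengths, and $\Gamma$ for the max-to-min ratio of powers.

\paragraph{Previous Work.}
For uniform power in the plane, Chafekar et al.~\cite{CKM} approximate multi-hop throughput within $O(\log\Delta)$, and Goussevskaia et al.~\cite{GWHW} approximate one-hop scheduling within $O(\log n)$. The throughput ratio in~\cite{EMM} is $O(\log n)$ for linear powers and $O(\log n\cdot(\log\Gamma+\log\Delta))$ for arbitrary given powers. With unrestricted power control in fading metrics, Halld\'orsson and Tonoyan~\cite{HTa} obtain $O(\log^*\Delta)$. All these algorithms are centralized.

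Distributed one-hop scheduling was introduced by Kesselheim and V\"ocking~\cite{KV}, who obtain the ratio $O(\log^2 n)$ using acknowledgments only. Halld\'orsson and Mitra~\cite{HM} improve the ratio to $O(\log n)$. They also prove an $\Omega(\log n)$ lower bound, but on instances whose optimum is two slots. This leaves open whether the loss can be made additive. For linear powers it can: $O(T+\log^2 n)$ slots suffice~\cite{FKV}. For the oblivious powers strictly between uniform and linear, Halld\'orsson and Tonoyan~\cite{HTb} show that a factor $\Omega(\log n/\log\log n)$ is lost if all links follow one fixed sequence of transmission probabilities.

The work closest to ours concerns packets that arrive over time. The max-weight rule~\cite{TE} is throughput-optimal but centralized. Kesselheim~\cite{Kes} gives a distributed multi-hop protocol with polylogarithmic delay per hop. It is $O(1)$-competitive for linear powers and $O(\log^2 n)$-competitive for uniform power. He also proves that a global clock is necessary. \'Asgeirsson, Halld\'orsson and Mitra~\cite{AHM} obtain the ratio $O(\log^2 n)$ with carrier sensing, and point out that no constant ratio is known. There are also distributed schemes that are throughput-optimal in the limit~\cite{CP}, but we know of no polylogarithmic delay bound for them.

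\paragraph{Our result.}
We obtain a constant ratio for uniform power, in every metric space and for all $\alpha,\beta>0$. The protocol is simple. A node doubles its transmission probability after it listens to a clear channel, and halves it otherwise.

A one-hop batch with optimum $T$ is delivered in $O(T+\log n\cdot\min\{T,\log n\})$ slots (Theorem~\ref{thm:onehop}). The ratio is therefore constant when $T\ge\log^2 n$, and it is never worse than $O(\log n)$. For multi-hop traffic, stochastic or adversarial, the protocol is stable up to a constant fraction of the optimal rate, with polylogarithmic delay per hop (Theorem~\ref{thm:multi}). The constants do not depend on $\Delta$, and links may be arbitrarily close to the noise limit.

For arbitrary given powers, the competitive ratio is $O(\log\Gamma)$ (Theorem~\ref{thm:given}). This is optimal up to a factor of $\log\log\Gamma$ among protocols with our feedback, however adaptive they are (Theorem~\ref{thm:lower}). For powers chosen from a limited range, the ratio is again $O(\log\Gamma)$ (Theorem~\ref{thm:limited}).

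Our results have two limits. First, we use carrier sensing, which the model of~\cite{KV,HM} does not provide. Second, the protocol does not select routes. Its guarantee holds for every choice of routes, and in particular for optimal ones.

\paragraph{Techniques.}
With uniform power, a long link can be drowned by many short links that do not hear it. The total affectance on a link can then be polynomially larger than the optimum. The long link must wait for the short ones, which may themselves be waiting. Our main task is to show that these waiting times add up to $O(T)$.

We fix an optimal schedule and assign to each link a \emph{height}, which measures for how long that schedule is noisy near the link. We prove by induction that each link finishes within a constant times its height. Since the induction has unbounded depth, it may not lose any constant factor per step. We achieve this by extracting from the optimal schedule one linear constraint per link (Lemma~\ref{lem:nec}). The constraints are linear, so they also survive the random fluctuations of multi-hop traffic.

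The heights and their constraints are the new part of the analysis; several other ingredients are borrowed. Lemma~\ref{lem:dom} is a discrete form of the domination principle for quasi-metric kernels in potential theory~\cite{FNV,GV}. Multiplicative updates driven by carrier sensing appear in~\cite{ARS,HTWY}, and the proof of Lemma~\ref{lem:progress} adapts Ghaffari's golden-round argument~\cite{Gha}. Frames with a clean-up phase follow~\cite{Kes}, and random initial delays follow~\cite{LMR}. The geometry of our lower bound adapts the tree in~\cite{HTb}.

\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:problem} define the model and the problems. Section~\ref{sec:nec} derives the linear constraints. The protocol is described in Section~\ref{sec:alg} and analyzed in Section~\ref{sec:analysis}. Sections~\ref{sec:given} and~\ref{sec:limited} treat given powers and limited powers.

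\section{Preliminaries}\label{sec:prelim}
Let $V$ be a set of nodes in a metric space with distance $d$. A \emph{link} $e$ has a sender $s_e$, a receiver $r_e$ and a power $P_e$. Its length is $d_e=d(s_e,r_e)>0$, and its signal is $S_e=P_e/d_e^\alpha$. A node $u$ that transmits with power $P_u$ delivers the power $P_u/d(u,v)^\alpha$ at a node $v$.

Let $N\ge0$ denote the noise. The \emph{budget} of $e$ is $I_e=S_e/\beta-N$, and we assume that $I_e>0$. A transmission on $e$ is decoded if the other transmitting nodes deliver at most $I_e$ at $r_e$. In particular, a transmitting node decodes nothing. A set of links is \emph{feasible} if their senders are distinct and all of them are decoded when exactly these links transmit.

All nodes know an upper bound $n$ on the number of nodes and on the number of links. We may assume that $n$ exceeds any required constant. Logarithms are to base $2$. We fix a constant $\gamma\ge8$ that controls error probabilities. All other constants depend only on $\alpha$, $\beta$ and $\gamma$.

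\paragraph{Loads and schedules.}
A \emph{load} is a nonnegative vector $x$ indexed by the links. A \emph{fractional schedule} for $x$ assigns durations to feasible sets, so that the sets containing $e$ have total duration at least $x_e$. Let $T^*(x)$ denote the minimum total duration of such a schedule. The function $T^*$ is monotone, subadditive and homogeneous. No scheduler can deliver $x_e$ packets on every link $e$ in fewer than $T^*(x)$ slots. The \emph{capacity region} is $\{x:T^*(x)\le1\}$.

\paragraph{Feedback.}
Time is divided into synchronized, numbered slots. A slot has a data phase and an acknowledgment phase. In the second phase, each node that decoded packets addressed to it sends one message that acknowledges them, using the largest power of the links involved. Acknowledgments are subject to the same decoding rule as data. A sender keeps a packet until it is acknowledged.

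Set
\[
b=(2/\beta)^{1/\alpha},\qquad \theta=\tfrac12(2+2b)^{-\alpha},\qquad \theta'=2^{-\alpha-1}\theta .
\]
The channel is \emph{clear for $e$} in a slot if the nodes other than $s_e$ deliver at most $\theta I_e$ at $s_e$ in the data phase. A sender knows the budgets of its own links. If it does not transmit in a slot, then it can sense whether the channel is clear for one of its links.

\paragraph{Ranges and affectance.}
Until Section~\ref{sec:given} we assume that $P\le P_e\le2P$ for some $P$ and all links $e$. This includes uniform power. The \emph{range} of $e$ is $\lambda_e=(P/I_e)^{1/\alpha}$. Since $I_e\le 2P/(\beta d_e^\alpha)$, we have $d_e\le b\lambda_e$. We use the following smoothed affectance of a node $u$ on a link $e$:
\[
a(u,e)=\left(\frac{\lambda_e}{\lambda_e+d(u,s_e)}\right)^{\alpha}\in(0,1].
\]
For a link $i$, let $a(i,e)=a(s_i,e)$. For a set $U$ of nodes or links, let $a(U,e)=\sum_{u\in U}a(u,e)$. For a \emph{mass} $\mu:V\to\mathbb R_{\ge0}$, let $a(\mu,e)=\sum_u\mu(u)a(u,e)$. Note that $a(e,e)=1$.

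Let $A=1+(1+b)^\alpha$. A set $L$ of links is \emph{sparse} if $a(L,e)\le A$ for every $e\in L$. The following proposition is proved in Appendix~\ref{sec:proofs}.

\begin{proposition}\label{prop:phys}
\begin{enumerate}
\item[(i)] If $\sum_{i\in L\setminus\{e\}}P/d(s_i,r_e)^\alpha\le I_e$ for all $e\in L$, then $L$ is sparse. In particular, feasible sets are sparse.
\item[(ii)] Let $U$ be the set of nodes other than $s_e$ that transmit data. If $a(U,e)\le\theta'$, then the channel is clear for $e$.
\item[(iii)] If the channel is clear for $e$ and $s_e$ transmits on $e$, then the packet is acknowledged.
\end{enumerate}
\end{proposition}

\section{Problem Definition}\label{sec:problem}
In the \textsc{One-Hop} problem, every link $e$ initially holds $y_e$ packets. We call the integral load $y$ a \emph{batch}. The goal is to have all packets acknowledged as early as possible.

In the \textsc{Multi-Hop} problem, packets arrive over time. Each slot has at most $n$ \emph{injections}. An injection is a random trial that releases at most one packet, together with its route. A route is a simple path of at most $D\le n$ links. The injections are independent and their distributions are fixed in advance; they may be deterministic. The load of a set of packets counts, for each link, the routes that contain it. We consider two kinds of traffic.
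\begin{itemize}
\item Traffic is \emph{stationary with rate $\rho$} if all slots use the same distributions, and the expected load $x$ released in one slot satisfies $T^*(x)\le\rho$.
\item Traffic is \emph{$(\rho,W)$-bounded} if the expected load $x$ released in any $W$ consecutive slots satisfies $T^*(x)\le\rho W$. In this case the nodes know $D$ and $W$, and $W\le n$.
\end{itemize}
Only $\log n$ appears in our bounds, so polynomial bounds in place of $n$ would do equally well. In this problem the nodes have distinct identifiers in $\{0,\ldots,n-1\}$.

A protocol is \emph{stable} if the expected number of packets in the network is bounded uniformly over time. No scheduler is stable for stationary traffic outside the capacity region, because the long-run rates of decoded packets lie in that region. Hence a protocol that is stable whenever $\rho\le\rho_0$ is $(1/\rho_0)$-competitive.

\section{Necessary Conditions}\label{sec:nec}
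This section is independent of the protocol. It shows that a load with a short schedule satisfies a certain system of linear constraints.

\subsection{A Geometric Lemma}
We say that a link $i$ \emph{covers} a link $j$ if $\lambda_i>\lambda_j+d(s_i,s_j)$.

\begin{proposition}\label{prop:cover}
If a sparse set $L$ contains a link that covers $j$, then $a(L,j)\le2^\alpha A$.
\end{proposition}
\begin{proof}
Let $i\in L$ cover $j$. For every node $u$,
\[
1+d(u,s_i)/\lambda_i\le2+d(u,s_j)/\lambda_i\le2\,(1+d(u,s_j)/\lambda_j).
\]
Thus $a(u,j)\le2^\alpha a(u,i)$. Sum over the senders of $L$.
\end{proof}

The next lemma compares a set of links with a mass. If the mass is louder than the set at every link of the set, then up to a constant it is also louder at other links.

\begin{lemma}[Domination]\label{lem:dom}
Let $Y$ be a set of links, none of which covers $j$, and let $\mu$ be a mass. Suppose that $a(Y,i)\le A'$ and $a(\mu,i)\ge z>0$ for every $i\in Y$. Then
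\[
a(Y,j)\le8^\alpha\,\frac{A'}{z}\,a(\mu,j).
\]
\end{lemma}
\begin{proof}
Assume that $Y\neq\emptyset$. Regard a node $u$ as an object with $s_u=u$ and $\lambda_u=0$. For two nodes or links, define $\td(p,q)=\lambda_p+\lambda_q+d(s_p,s_q)$. This function is symmetric and satisfies the triangle inequality, and $a(u,i)=(\lambda_i/\td(u,i))^\alpha$ for a node $u$. Any four objects satisfy
\begin{equation}\label{eq:four}
\td(p,p')\,\td(q,q')\le4\max\{\td(p,q)\,\td(p',q'),\ \td(p,q')\,\td(p',q)\}.
\end{equation}
Indeed, by symmetry we may assume that $\td(p,q)$ is the smallest of the four distances on the right. Then $\td(p,p')\le2\td(p',q)$ and $\td(q,q')\le2\td(p,q')$.

Minimize the function
\[
\sum_{i,i'\in Y}\nu_i\nu_{i'}\,\td(i,i')^{-\alpha}-2\sum_{i\in Y}\nu_i\,\td(i,j)^{-\alpha}
\]
over $\nu\ge0$. The quadratic coefficients are positive, so a minimizer $\nu$ exists. The first-order conditions state that for every $i\in Y$,
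\begin{equation}\label{eq:kkt}
\sum_{i'\in Y}\nu_{i'}\,\td(i,i')^{-\alpha}\ge\td(i,j)^{-\alpha},\quad\text{with equality if }\nu_i>0 .
\end{equation}

Fix a node $u$. Let $i_0$ minimize $\td(u,i)/\td(i,j)$ over the support of $\nu$. By~\eqref{eq:four}, every $i$ in the support satisfies $\td(i,i_0)\,\td(u,j)\le4\,\td(u,i)\,\td(i_0,j)$. The equality in~\eqref{eq:kkt} at $i_0$ now gives
\begin{equation}\label{eq:max}
\sum_{i}\nu_i\,\td(u,i)^{-\alpha}\le\left(\frac{4\,\td(i_0,j)}{\td(u,j)}\right)^{\alpha}\sum_i\nu_i\,\td(i,i_0)^{-\alpha}=4^\alpha\,\td(u,j)^{-\alpha}.
\end{equation}

No $i\in Y$ covers $j$, so $\td(i,j)\le2\,\td(s_i,j)$. Therefore
\begin{align*}
(2\lambda_j)^{-\alpha}a(Y,j)&\le\sum_{i\in Y}\td(i,j)^{-\alpha}\le\sum_{i'\in Y}\nu_{i'}\sum_{i\in Y}\td(i,i')^{-\alpha}\le\sum_{i'\in Y}\nu_{i'}\lambda_{i'}^{-\alpha}a(Y,i')\\
&\le\frac{A'}{z}\sum_{i'\in Y}\nu_{i'}\lambda_{i'}^{-\alpha}a(\mu,i')
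=\frac{A'}{z}\sum_u\mu(u)\sum_{i'\in Y}\nu_{i'}\,\td(u,i')^{-\alpha}\le\frac{A'}{z}\,4^\alpha\lambda_j^{-\alpha}a(\mu,j).
\end{align*}
The second inequality is~\eqref{eq:kkt}, and the last one is~\eqref{eq:max}.
\end{proof}

\subsection{Heights and Linear Constraints}
A \emph{layering} of a load $x$ is a finite family of \emph{layers}. Each layer $\sigma$ has a duration $\tau_\sigma>0$ and a mass $\mu_\sigma$. A \emph{real} layer is a sparse set of links, and its mass counts the senders of these links. The real layers that contain a link $e$ must have total duration at least $x_e$. The other layers are \emph{auxiliary}, and their masses are arbitrary. By Proposition~\ref{prop:phys}(i), every fractional schedule is a layering.

Let $M=4\cdot8^\alpha A$. A layer $\sigma$ is \emph{loud} at $e$ if $a(\mu_\sigma,e)\ge M$. The \emph{height} and the \emph{width} of $e$ are
\[
h_e=\sum_\sigma\tau_\sigma\min\Bigl\{1,\frac{a(\mu_\sigma,e)}{M}\Bigr\},\qquad
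w_e=\sum_{\sigma\text{ not loud at }e}\tau_\sigma\,\frac{a(\mu_\sigma,e)}{M}.
\]
Thus $w_e\le h_e\le\sum_\sigma\tau_\sigma$. Consider the links whose height is at least $h_j-w_j/2$. The following lemma splits them into a part with a small total load on $j$, and a part that cannot disturb $j$ in any single slot.

\begin{lemma}\label{lem:nec}
For every $c>0$ there is a constant $K$ with the following property. For every layering of a load $x$, and every link $j$ with $w_j>0$, there is a set of links $\CC_j$ such that:
\begin{enumerate}
\item[(i)] $\sum_{i\in\CC_j}x_i\,a(i,j)\le Kw_j$.
\item[(ii)] If $G$ is sparse and disjoint from $\CC_j$, and $h_i\ge h_j-w_j/2$ for all $i\in G$, then $a(G,j)\le c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $w=w_j$. Let $\Sigma$ be the set of layers that are loud at $j$, and let $k$ be their total duration. Then $h_j=k+w$. The mass $Z=\sum_{\sigma\notin\Sigma}\tau_\sigma\mu_\sigma$ satisfies $a(Z,j)=Mw$.

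For a link $i$, let $\Sigma_i=\{\sigma\in\Sigma:a(\mu_\sigma,i)\le M/2\}$, and let $q_i$ be the total duration of $\Sigma_i$. The layers of $\Sigma$ contribute at most $k-q_i/2$ to $h_i$. The other layers contribute at most $a(Z,i)/M$. Call $i$ \emph{high} if $h_i\ge k+w/2$. It follows that
\begin{equation}\label{eq:high}
a(Z,i)\ge M(w+q_i)/2\qquad\text{for every high link }i.
\end{equation}
Let $q=Mw/(2c)$, and define
\[
\CC_j=\{i:\ i\text{ is high, and }i\text{ covers }j\text{ or }q_i\le q\}.
\]

\emph{Proof of (ii).} The links of $G$ are high, do not cover $j$, and have $q_i>q$. By~\eqref{eq:high} and Lemma~\ref{lem:dom},
\[
a(G,j)\le8^\alpha\frac{A}{Mq/2}\,Mw=\frac{Mw}{2q}=c .
\]

\emph{Proof of (i).} The sum in (i) is at most the sum of $\tau_\sigma a(i,j)$ over the pairs $(\sigma,i)$ in which $\sigma$ is real and $i\in\sigma\cap\CC_j$. The pairs with $\sigma\notin\Sigma$ contribute at most $a(Z,j)=Mw$. Let $\Pi$ be the set of pairs with $\sigma\in\Sigma$.

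Consider $(\sigma,i)\in\Pi$. Since $\sigma$ is loud at $j$, Proposition~\ref{prop:cover} shows that $i$ does not cover $j$. Hence $q_i\le q$. Moreover $\sigma\in\Sigma_i$, because $a(\mu_\sigma,i)\le A\le M/2$.

Sample each real layer $\sigma\in\Sigma$ independently with probability $1-\exp(-\tau_\sigma/q)$. A pair $(\sigma,i)\in\Pi$ \emph{survives} if $\sigma$ is the only sampled layer in $\Sigma_i$. This happens with probability at least
\begin{equation}\label{eq:survive}
\bigl(1-\exp(-\tau_\sigma/q)\bigr)\exp\bigl(-(q_i-\tau_\sigma)/q\bigr)\ge\frac{\tau_\sigma}{q}\exp(-q_i/q)\ge\frac{\tau_\sigma}{3q}.
\end{equation}
Each link belongs to at most one surviving pair. Let $Y$ be the set of links in surviving pairs.

We claim that, for every outcome of the sampling, $a(Y,i)\le2A$ for all $i\in Y$. Let $A^*$ be the maximum of $a(Y,i)$ over $i\in Y$, and let $(\sigma_0,i_0)$ be a surviving pair that attains it. Let $Y'\subseteq Y$ consist of the links that survive with a layer other than $\sigma_0$. If $i\in Y'$ survives with $\sigma$, then $\sigma_0\notin\Sigma_i$ and $\sigma\notin\Sigma_{i_0}$. That is,
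\[
a(\mu_{\sigma_0},i)>M/2\qquad\text{and}\qquad a(\mu_\sigma,i_0)>M/2 .
\]
By Proposition~\ref{prop:cover}, the second inequality shows that $i$ does not cover $i_0$. By the first inequality, Lemma~\ref{lem:dom} applies to the set $Y'$, the mass $\mu_{\sigma_0}$ and the link $i_0$. It gives
\[
a(Y',i_0)\le8^\alpha\frac{A^*}{M/2}\,A=\frac{A^*}{2}.
\]
The rest of $Y$ lies in the sparse set $\sigma_0$. Hence $A^*\le A+A^*/2$, which proves the claim.

Now apply Lemma~\ref{lem:dom} to $Y$, $Z$ and $j$. By the claim and~\eqref{eq:high},
\[
a(Y,j)\le8^\alpha\frac{2A}{Mw/2}\,Mw=M .
\]
Taking expectations and using~\eqref{eq:survive}, we obtain $\sum_{(\sigma,i)\in\Pi}\tau_\sigma a(i,j)\le3qM$. Thus (i) holds with $K=M+3M^2/(2c)$.
\end{proof}

\section{Algorithm}\label{sec:alg}
\subsection{One Hop}
Set $\omega=12/\theta'$ and $\eta=1/(6\omega)$. Let $p_{\min}$ be the largest power of two that is at most $\eta/n$. A node is \emph{active} while it holds packets of the batch. Every node runs Algorithm~\ref{alg:csma}.

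\begin{algorithm}[ht]
\caption{The protocol of a node $v$ for one batch.}\label{alg:csma}
Initialize $p_v\gets p_{\min}$. In every slot in which $v$ is active:
\begin{enumerate}
\item Among the links of $v$ that hold packets, let $e(v)$ be one with the largest budget.
\item With probability $p_v$, transmit a packet on $e(v)$, and remove it if it is acknowledged. Otherwise, listen.
\item If $v$ listened and the channel was clear for $e(v)$, set $p_v\gets2p_v$. In all other cases, set $p_v\gets\max\{p_v/2,p_{\min}\}$.
\end{enumerate}
\end{algorithm}

The value $p_v$ is always a power of two. It never exceeds $1$, since a node with $p_v=1$ does not listen.

\subsection{Multiple Hops}\label{sec:frames}
Time is divided into \emph{frames} of $F=\lceil2C_1\log^2n\rceil+1$ slots, where $C_1$ is the constant in Proposition~\ref{prop:random} below. Let $Q=1$ for stationary traffic, and let $Q=D+\lceil W/F\rceil$ for $(\rho,W)$-bounded traffic.
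\begin{enumerate}
\item A packet released during frame $f$ draws $z\in\{0,\ldots,Q-1\}$ uniformly at random. Its $m$th hop is \emph{due} in frame $f+z+m$.
\item In the first $F-1$ slots of a frame, the nodes run Algorithm~\ref{alg:csma} afresh on the hops that are due in this frame.
\item A packet whose due hop is not acknowledged in this run becomes \emph{late}. A late packet travels the rest of its route in the last slots of frames. The last slot of frame $f$ is reserved for the node with identifier $f\bmod n$, which forwards its oldest late packet.
\end{enumerate}
A lost acknowledgment may produce copies of a packet. A node enters each packet into its batch at most once, and late copies are treated as separate late packets.

\section{Algorithm Analysis}\label{sec:analysis}
Let $G_t$ be the set of links on which a packet is acknowledged in slot $t$. This set is feasible, and hence sparse. We first show that while a link waits, packets are being delivered around it at a constant rate.

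\begin{lemma}\label{lem:progress}
There are constants $c,\delta,C_0>0$ with the following property. Fix a batch, a link $j$, and an interval of $\ell\ge C_0\log n$ slots. With probability at least $1-n^{-\gamma-2}$, either $j$ is empty at the end of the interval, or $a(G_t,j)\ge2c$ in at least $\delta\ell$ of its slots.
\end{lemma}
\begin{proof}
Let $c=\eta/40$, and call slot $t$ \emph{productive} if $a(G_t,j)\ge2c$. Consider a slot in which $j$ holds packets, and condition on the past. Let $X_u$ indicate that the active node $u$ transmits. These indicators are independent. Call $u$ \emph{light} if the channel is clear for $e(u)$ with probability at least $1/10$. The event that it is clear does not depend on $X_u$.

Let $\kappa=\sum_up_u\,a(u,j)$, summed over the active nodes. Call the slot \emph{golden} if the light nodes contribute at least $\eta$ to $\kappa$.

\emph{Golden slots.} Choose a set $U$ of light nodes whose contribution $m$ lies in $[\eta,2]$. Let $X$ be the sum of $a(u,j)$ over the nodes $u\in U$ that transmit on a clear channel. By Proposition~\ref{prop:phys}(iii), $a(G_t,j)\ge X$. We have $\E X\ge m/10$ and
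\[
\E X^2\le\E\Bigl(\sum_{u\in U}X_u\,a(u,j)\Bigr)^2\le m+m^2\le3m .
\]
By the Paley--Zygmund inequality, $X\ge m/20$ with probability at least $m/1200$. So a golden slot is productive with probability at least $\delta_1=\eta/1200$.

\emph{Other slots.} Let $v=s_j$, and define the potential
\[
\Phi=\omega\ln(1+\kappa)+\log(1/p_v).
\]
It always lies between $0$ and $O(\log n)$. Let $p'_u$ be the value of $p_u$ after the slot. Let $\kappa'=\sum_up'_u\,a(u,j)$, summed over the nodes that were active at the start of the slot. No node becomes active, so $\Phi$ increases by at most
\[
\phi=\omega\ln\frac{1+\kappa'}{1+\kappa}+\log\frac{p_v}{p'_v}.
\]
In every slot $\kappa/2\le\kappa'\le2\kappa$, and therefore $|\phi|\le\omega+1$.

Suppose that the slot is not golden. A node that is not light doubles its value with probability at most $1/10$, so $\E p'_u\le0.65\,p_u+p_{\min}$. A light node has $p'_u\le2p_u$. Hence $\E\kappa'\le0.65\,\kappa+3\eta$.

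The node $v$ doubles its value unless it transmits or the channel is not clear. By the choice of $e(v)$ we have $\lambda_{e(v)}\le\lambda_j$, and so $a(u,e(v))\le a(u,j)$ for all $u$. By Proposition~\ref{prop:phys}(ii) and Markov's inequality, $v$ fails to double with probability at most
\[
\min\Bigl\{1,\ p_v+\frac1{\theta'}\sum_{u\ne v}p_u\,a(u,j)\Bigr\}\le\min\Bigl\{1,\frac{\kappa}{\theta'}\Bigr\}\le\frac{2\kappa}{\theta'(1+\kappa)}.
\]
Using $\ln y\le y-1$ and the values of $\omega$ and $\eta$, we conclude that
\[
\E\phi\le\omega\,\frac{3\eta-0.35\,\kappa}{1+\kappa}-1+\frac{4\kappa}{\theta'(1+\kappa)}\le-\frac12 .
\]

\emph{Summing over the interval.} Let $\Lambda=(\omega+2)/\delta_1$. Define $\xi_t=\phi_t-\Lambda$ if slot $t$ is productive, and $\xi_t=\phi_t$ otherwise. Once $j$ is empty, let $\xi_t=-1$. The variables $\xi_t$ are bounded by a constant. In golden slots and in other slots alike, their conditional expectation is at most $-1/2$. By Azuma's inequality, $\sum_t\xi_t\le-\ell/4$ except with probability $\exp(-\Omega(\ell))$.

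If $j$ is not empty at the end of the interval, then $\sum_t\phi_t\ge-O(\log n)$. For large $C_0$, it follows that at least $\ell/(8\Lambda)$ slots are productive, except with probability $n^{-\gamma-2}$.
\end{proof}

From now on, $K$ and $\CC_j$ are given by Lemma~\ref{lem:nec} for the constant $c$ of Lemma~\ref{lem:progress}. Let $K'=6K+\gamma+2$.

\begin{lemma}\label{lem:deadline}
There is a constant $C$ with the following property. Fix a layering of some load, and a batch $y$. Suppose that every link $j$ with $y_j>0$ satisfies
\begin{equation}\label{eq:conform}
w_j\ge\log n\qquad\text{and}\qquad\sum_{i\in\CC_j}y_i\,a(i,j)\le K'w_j .
\end{equation}
Then, with probability at least $1-n^{-\gamma-1}$, every link $j$ is empty after $\lfloor Ch_j\rfloor$ slots.
\end{lemma}
\begin{proof}
Choose $C>\max\{4,\,4C_0,\,4K'/(c\delta)\}$. For each link $j$ with $y_j>0$, let $J_j$ be the interval of slots $t$ with
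\[
C(h_j-w_j/2)<t\le Ch_j .
\]
It contains at least $Cw_j/4\ge C_0\log n$ slots. With probability at least $1-n^{-\gamma-1}$, the conclusion of Lemma~\ref{lem:progress} holds for all the pairs $(j,J_j)$. Assume that it does.

Suppose that some link misses its deadline, and let $j$ be such a link of minimum height. Every link $i$ with $h_i<h_j-w_j/2$ meets its deadline, so it is empty before $J_j$ begins. Hence, for $t\in J_j$, all links $i\in G_t$ have $h_i\ge h_j-w_j/2$. Lemma~\ref{lem:nec}(ii) gives $a(G_t\setminus\CC_j,j)\le c$.

Therefore $a(G_t\cap\CC_j,j)\ge c$ in at least $\delta Cw_j/4$ slots. Each appearance of a link in some $G_t$ removes one of its packets. Thus
\[
\sum_{i\in\CC_j}y_i\,a(i,j)\ge c\,\delta Cw_j/4>K'w_j,
\]
contrary to~\eqref{eq:conform}.
\end{proof}

\begin{proposition}\label{prop:random}
There is a constant $C_1$ with the following property. Let a batch be generated by independent trials, each of which adds at most one packet to one link. Suppose that the expected batch $x$ satisfies $T^*(x)\le T$. Then Algorithm~\ref{alg:csma} finishes within $C_1(T+\log^2n)$ slots with probability at least $1-n^{-\gamma}$. This remains true if packets are deleted arbitrarily before the run starts.
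\end{proposition}
\begin{proof}
Take an optimal fractional schedule for $x$. For each $m=1,\ldots,\lfloor\log n\rfloor+1$, add an auxiliary layer of duration $2\log n$ that puts mass $M2^{-m}$ on every node. The total duration, and hence every height, is $T+O(\log^2n)$.

Every link $j$ has $1\le a(V,j)\le n$. So one of the auxiliary layers has affectance in $[M/2,M)$ on $j$, and $w_j\ge\log n$.

The sum in~\eqref{eq:conform} is a sum of independent variables with values in $[0,1]$. By Lemma~\ref{lem:nec}(i), its mean is at most $Kw_j$. Since $K'\ge6K$, the Chernoff bound shows that it exceeds $K'w_j$ with probability at most $2^{-K'w_j}\le n^{-\gamma-2}$. Thus~\eqref{eq:conform} holds for all links with probability at least $1-n^{-\gamma-1}$. Deleting packets preserves~\eqref{eq:conform}. Now apply Lemma~\ref{lem:deadline}.
\end{proof}

\begin{theorem}\label{thm:onehop}
Suppose that all powers are within a factor of two. Let $y$ be a batch, and let $T=T^*(y)$. With probability at least $1-n^{-\gamma}$, Algorithm~\ref{alg:csma} delivers $y$ in
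\[
O\bigl(T+\log n\cdot\min\{T,\log n\}\bigr)\ \text{slots}.
\]
\end{theorem}
\begin{proof}
Proposition~\ref{prop:random} gives the bound $O(T+\log^2n)$. For the bound $O(T\log n)$, multiply all the durations of an optimal fractional schedule by $M\log n$. If $y_j\ge1$, then the layers that contain $j$ have total duration at least $M\log n$. Each of them has affectance in $[1,A]$ on $j$, so $w_j\ge\log n$. Lemma~\ref{lem:nec}(i) gives the second part of~\eqref{eq:conform}, and Lemma~\ref{lem:deadline} applies.
\end{proof}

\begin{theorem}\label{thm:multi}
Suppose that all powers are within a factor of two. There is a constant $\rho_0>0$ such that the protocol of Section~\ref{sec:frames} is stable for all stationary or $(\rho,W)$-bounded traffic with $\rho\le\rho_0$. Moreover, with probability at least $1-n^{1-\gamma}$, a packet with $k$ hops is delivered within $O(k\log^2n)$ slots for stationary traffic, and within $O(W+D\log^2n)$ slots for bounded traffic.
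\end{theorem}
\begin{proof}
Choose the constant $\rho_0$ so that $3\rho_0F\le\log^2n$ for all $n$. The \emph{nominal batch} of frame $f$ consists of all hops that are due in $f$, including those of packets that are already late. Each injection, together with its value of $z$, adds at most one packet to this batch, independently of the other injections. The actual batch is a subset of the nominal one.

Let $x$ be the expected nominal batch. We claim that $T^*(x)\le3\rho F$.

For stationary traffic, the $m$th hops in the batch come from the $F$ slots of frame $f-m$. Summing over $m$, we see that $x$ is at most $F$ times the expected load released in one slot.

For bounded traffic, the batch comes from packets released in the preceding $2Q$ frames. Since $QF\ge W$, these frames are covered by at most $3QF/W$ intervals of $W$ slots. So the expected load $x'$ released in them has $T^*(x')\le3\rho QF$. A given hop of a given packet is due in frame $f$ with probability at most $1/Q$. Hence $x\le x'/Q$, and the claim follows.

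Call a frame \emph{bad} if its run of Algorithm~\ref{alg:csma} does not finish. Conditioning on one packet and its value of $z$ increases $T^*(x)$ by at most $1$. So, with or without this conditioning, Proposition~\ref{prop:random} shows that a frame is bad with probability at most $n^{-\gamma}$. A packet that meets no bad frame is delivered within $(Q+k)F$ slots. This proves the delay bounds.

The packets that are not late were all released in the last $Q+D$ frames, so their number is bounded. In Appendix~\ref{sec:proofs} we show that the expected number of late packets is $n^{O(1)}$ at all times. Hence the protocol is stable.
\end{proof}

\begin{coro}
Suppose that all powers are within a factor of two. Let at most $n$ packets be released together, with routes of at most $D$ hops and total load $x$. If the nodes know $D$ and an upper bound $T\le n^2$ on $T^*(x)$, then with high probability all packets are delivered in $O(T+D\log^2n)$ slots.
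\end{coro}
\begin{proof}
This traffic is $(\rho_0,\lceil T/\rho_0\rceil)$-bounded. Apply Theorem~\ref{thm:multi} with $n^3$ in place of $n$, and take a union bound over the packets.
\end{proof}

\section{Given Arbitrary Transmission Powers}\label{sec:given}
We now let each link have an arbitrary given power in a known range $[\Pmin,\Pmax]$. Let $\Gamma=\Pmax/\Pmin$ and $g=\lfloor\log\Gamma\rfloor+1$. We assume that $g\le n$, increasing $n$ if necessary.

\begin{theorem}\label{thm:given}
With arbitrary given powers, a batch with optimum $T$ can be delivered distributedly in $O(g\,(T+\log^2n))$ slots with high probability. The conclusions of Theorem~\ref{thm:multi} hold for $\rho\le\rho_0/g$, with $g\log^2n$ in place of $\log^2n$ in the delay bounds and with error probability $n^{2-\gamma}$.
\end{theorem}
\begin{proof}
Partition the links into $g$ classes, in each of which the powers are within a factor of two. Assign slots to the classes in round-robin order, and run Algorithm~\ref{alg:csma} separately in each class. Restricting a load to one class does not increase $T^*$, so Theorem~\ref{thm:onehop} gives the first claim.

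For multiple hops, use frames of $g(F-1)+1$ slots, in which every class receives $F-1$ slots. The expected nominal batch has $T^*\le3\rho gF\le\log^2n$. A frame is therefore bad with probability at most $gn^{-\gamma}\le n^{1-\gamma}$. The rest of the proof of Theorem~\ref{thm:multi} is unchanged.
\end{proof}

The dependence on $\Gamma$ is nearly optimal. Call a one-hop protocol \emph{local} if the decisions of a sender depend only on the global parameters, the slot number, the lengths, powers and queues of its own links, its private coins, its sensing results, and the acknowledgments addressed to it. The sensing threshold is $\theta I_e$, where $\theta>0$ may be any constant. The one-hop protocol of Theorem~\ref{thm:given} is local.

\begin{theorem}\label{thm:lower}
For every $h\ge2$ there is a network on the line with $n,\Gamma\le h^{O(h)}$ and the following property. If every link holds $B\ge1$ packets, then $T^*\le2B$, but every local protocol needs more than $hB/4$ slots with probability at least $1/2$. Hence the ratio of local protocols is $\Omega(\log\Gamma/\log\log\Gamma)$, even when the optimum is arbitrarily large.
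\end{theorem}
\begin{proof}
Let $R=\lceil h\ln h\rceil$ and $\varepsilon=\min\{1,\beta^{1/\alpha}\}/4$. Let $q\ge8R/\varepsilon$ be a sufficiently large polynomial in $h$. A link of \emph{level} $m\in\{1,\ldots,h\}$ has length $q^{4m}$ and power $P_0q^{\alpha m}$. We take $P_0$ so large that $I_e\ge S_e/(2\beta)$ for all links. A node of a level-$l$ link, at distance $d$ from a node of a level-$l'$ link $e$, delivers there the power $(q^{l+3l'}/d)^\alpha S_e$.

\emph{The network.} The gadget $H_m$ has a \emph{root} link of level $m$, with its receiver at $0$ and its sender at $-q^{4m}$. For every $k<m$ and $r\in\{1,\ldots,R\}$, it also contains a copy of $H_k$, translated by $\varepsilon q^{k+3m}(1+r/R)$. The roots of these copies are the \emph{children} of the root. The network is $H_h$. It has $(R+1)^{h-1}$ links, and $\Gamma=q^{\alpha(h-1)}$.

By induction, $H_m$ lies in $[-q^{4m},q^{4m}]$. So a copy of $H_k$ in $H_m$ has radius at most $q^{k+3m-3}$. Let $\psi=2R/\varepsilon$. The copy is then at distance at least $q^{k+3m}/\psi$ from all other nodes of $H_m$.

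\emph{Interference.} The sender of a child delivers at least $(2\varepsilon)^{-\alpha}S_e>S_e/\beta$ at the receiver of its parent $e$. So a link is not decoded when one of its children transmits. We show that all other interference is negligible.

Let $i\ne e$ be links of levels $l$ and $l'$, and let $H_m$ be the smallest gadget that contains both. If $i$ is not its root, then $i$ lies in a copy of some $H_k$ in $H_m$, and we put $z=k-l$. If $i$ is the root, we put $z=0$. For a node of $i$ and a node of $e$ at distance $d$, the ratio $q^{l+3l'}/d$ is bounded as follows.
\begin{itemize}
\item If neither link is the root, it is at most $\psi q^{-z-3}$.
\item If $i$ is the root, it is at most $\psi q^{-2}$.
\item If $e$ is the root, it is at most $q^{-z-1}$ at $s_e$, and at most $\psi q^{-z}$ at $r_e$. Here $z\ge1$ unless $i$ is a child of $e$.
\end{itemize}
Except for the effect of a child at $r_e$, the ratio is thus at most $\psi q^{-(z+1)/2}$.

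A copy of $H_k$ has at most $(R+1)^z$ links of level $k-z$. The link $e$ lies in at most $h$ gadgets, each of which consists of a root and at most $Rh$ copies. So the remaining interference at either node of $e$ is at most
\[
2h(Rh+1)\,\psi^\alpha q^{-\alpha/2}\sum_{z\ge0}\bigl((R+1)q^{-\alpha/2}\bigr)^z\,S_e\le\min\{1,\theta\}\,I_e
\]
for a suitable $q=h^{O(1)}$.

Consequently, every sender always senses a clear channel. A transmission is acknowledged if and only if no child of the link transmits. The child relation is a tree, and each of its two color classes is feasible. Hence $T^*\le2B$.

\emph{Local protocols.} The behavior of the root of a copy of $H_m$ depends only on the coins inside that copy. Disjoint copies therefore behave independently. The probability $\pi_m(t)$ that such a root transmits in slot $t$ depends only on $m$ and $t$.

Let $U_m$ be the set of slots $t\le hB/4$ in which $\pi_k(t)\ge1/h$ for some $k\le m$, and let $U_0=\emptyset$. These sets increase with $m$, so $|U_m\setminus U_{m-1}|\le B/4$ for some $m\le h$. Consider the root of a copy of $H_m$ and a slot $t\le hB/4$. If $t\notin U_m$, the root transmits with probability less than $1/h$. If $t\in U_{m-1}$, all its children are silent with probability at most $(1-1/h)^R\le1/h$.

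The expected number of packets that this root delivers by slot $hB/4$ is therefore at most $B/4+B/4$. By Markov's inequality, it finishes by then with probability at most $1/2$.
\end{proof}

\section{Limited Powers}\label{sec:limited}
Finally, suppose that the scheduler may choose powers in $[\Pmin,\Pmax]$, and may choose them anew in every slot. Let $T^*_{\rm pc}$ denote the corresponding fractional optimum, and let $g=\lfloor\log\Gamma\rfloor+1$ as before. Our protocol simply uses the power $\Pmax$ on all links.

\begin{theorem}\label{thm:limited}
With uniform power $\Pmax$, Algorithm~\ref{alg:csma} delivers a batch $y$ in $O(g\,T^*_{\rm pc}(y)+\log^2n)$ slots with high probability. If traffic is measured by $T^*_{\rm pc}$, then the conclusions of Theorem~\ref{thm:multi} hold for $\rho\le\rho_0/g$.
\end{theorem}
\begin{proof}
Define budgets and ranges for the power $\Pmax$, with $P=\Pmax/2$. Split each set of an optimal schedule into $g$ parts, so that the powers $P_i$ in each part lie in an interval $[P',2P']$. For a link $e$ in such a part $L$,
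\[
\sum_{i\in L\setminus\{e\}}\frac{P'}{d(s_i,r_e)^\alpha}\le\frac{P_e}{\beta d_e^\alpha}-N .
\]
Multiplying by $\Pmax/P_e\ge1$ gives $\sum_{i\in L\setminus\{e\}}P/d(s_i,r_e)^\alpha\le I_e$. By Proposition~\ref{prop:phys}(i), $L$ is sparse.

Thus every load $x$ has a layering of total duration at most $g\,T^*_{\rm pc}(x)$. The proof of Proposition~\ref{prop:random} uses $T^*$ only to obtain a layering. So that proposition and Theorem~\ref{thm:multi} hold with $g\,T^*_{\rm pc}$ in place of $T^*$.
\end{proof}

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:phys}]
(i) The hypothesis says that $\sum_{i\ne e}(\lambda_e/d(s_i,r_e))^\alpha\le1$. Also
\[
d(s_i,r_e)\le d(s_i,s_e)+b\lambda_e\le(1+b)(\lambda_e+d(s_i,s_e)).
\]
So the links other than $e$ contribute at most $(1+b)^\alpha$ to $a(L,e)$, and $e$ contributes $1$.

(ii) Each $u\in U$ has $a(u,e)\le2^{-\alpha}$, that is, $d(u,s_e)\ge\lambda_e$. It therefore delivers at most $2P/d(u,s_e)^\alpha\le2^{\alpha+1}a(u,e)I_e$ at $s_e$. The total is at most $2^{\alpha+1}\theta'I_e=\theta I_e$.

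(iii) Since the channel is clear, every other transmitting node $u$ satisfies $d(u,s_e)\ge\theta^{-1/\alpha}\lambda_e\ge2d_e$. Hence $d(u,r_e)\ge d(u,s_e)/2$. The interference at $r_e$ is at most $2^\alpha\theta I_e\le I_e$, so the packet is decoded.

In the acknowledgment phase, $s_e$ is silent and receives a signal of at least $S_e$ from $r_e$. Every other acknowledging node is the receiver $r_i$ of a decoded link $i\ne e$, and these links have distinct senders. The link $i$ was decoded while $s_e$ transmitted, so $d(s_e,r_i)\ge\lambda_i\ge d_i/b$. Thus $d(s_i,s_e)\le(1+b)\,d(r_i,s_e)$. The acknowledgment of $r_i$ uses power at most $2P\le2P_i$. Hence the interference at $s_e$ is at most $2(1+b)^\alpha\theta I_e\le I_e$.
\end{proof}

\begin{proof}[The number of late packets in Theorems~\ref{thm:multi} and~\ref{thm:given}]
Let $R=Q+D\le3n$. In both theorems a frame has at most $n^2$ slots, and it is bad with probability at most $\varepsilon=n^{1-\gamma}\le n^{-7}$. The nominal batch of frame $f$ depends only on injections made after frame $f-R$. So the bound $\varepsilon$ also holds conditionally on everything up to the end of frame $f-R$.

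Let $B_f$ be the total number of hops that the late packets still have to make at the end of frame $f$. Only bad frames create late packets. A batch has at most $Rn^3$ packets, so a bad frame adds at most $Y=3n^5$ hops. Note that $\varepsilon\le1/(4nY)$.

A lone transmission is always acknowledged. So whenever late packets are present, one of them makes a hop within the next $n$ frames. Let $X_u$ be the number of bad frames among the $u$ frames that end with frame $f$. Going back to the last frame that ended without late packets, we obtain
\[
B_f\le1+\sum_{u\ge1}\max\{0,\ YX_u-u/n\}.
\]

Split these $u$ frames into their $R$ residue classes modulo $R$. The number $X$ of bad frames in one class satisfies $\E\,2^X\le(1+\varepsilon)^{u/R+1}$. By convexity,
\[
\E\,2^{X_u/R}\le(1+\varepsilon)^{u/R+1}\le2\cdot2^{2\varepsilon u/R}.
\]
Since $\max\{0,z\}\le2^z$ for all real $z$,
\[
\E\max\{0,\ YX_u-u/n\}\le YR\cdot\E\,2^{(X_u-u/(nY))/R}\le2YR\cdot2^{-u/(2nYR)}.
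\]
Summing over $u$ gives $\E B_f=O(nY^2R^2)=n^{O(1)}$ for every $f$.
\end{proof}

\end{document}
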